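\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{remark}[theo]{{\sc Remark}}

\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calC}{\mathcal C}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gE}{g_{\mathrm E}}
\newcommand{\gC}{g_{\mathrm C}}
\newcommand{\dE}{d_{\mathrm E}}
\newcommand{\dC}{d_{\mathrm C}}

\title[Calabi--Ricci stability and the maximum principle]
{Calabi--Ricci stability and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke and Rubinstein proved that a Ricci flow on a Fano manifold converges in
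Calabi's metric exactly when a K\"ahler--Einstein metric exists, and that it
then converges smoothly and exponentially fast. We give a short proof that uses
neither Perelman's estimates nor multiplier ideal sheaves. It rests on one
smoothing estimate, obtained from the Calabi--Yau Theorem and the maximum
principle. The same estimate yields the convergence of the flow on
K\"ahler--Einstein manifolds, so that this need not be quoted. We also include
brief proofs of their results on the Calabi and Ebin distances and on the
metric completion.
\end{abstract}

\maketitle

\section{Introduction}

Calabi's metric on the space $\calH$ of K\"ahler metrics in a fixed class has a
very weak topology: a sequence converges as soon as its volume forms converge
in $L^1$. Clarke and Rubinstein \cite{CR} compared this metric with the Ebin
metric, described its completion, and showed that on a Fano manifold it
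nevertheless detects K\"ahler--Einstein metrics. Namely, such a metric exists if
and only if the Ricci flow converges in the completion, and in that case the
flow converges smoothly \cite[Theorem 6.3, Corollaries 6.7 and 6.8]{CR}. The
purpose of this article is to give a simpler proof of this stability theorem.

The original argument shows that, in the absence of a K\"ahler--Einstein metric,
the volume concentrates along the subvariety cut out by a Nadel multiplier
ideal sheaf \cite{R}. It needs Perelman's estimates \cite{SeT}, a uniform
Sobolev inequality and a Harnack inequality along the flow, and the
pluripotential theory of \cite{GZ1,Di}. Darvas \cite{Da} later replaced the
concentration argument by one involving Lelong numbers, still starting from the
sheaf of \cite{R}. For the converse, both articles quote the convergence theorem
of Perelman and Tian--Zhu \cite{TZ1,TZ2}. The short proof of that theorem by
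Guo--Phong--Sturm \cite{GPS} combines Perelman's estimates with the properness
theorem of Darvas--Rubinstein \cite{DR}. Klemyatin \cite{Kl} has recently
avoided Perelman's estimates, using coercivity of the energy, when the identity
component of the automorphism group has finite center and the initial metric is
invariant under a maximal compact subgroup.

Our proof uses none of these results. Its one estimate says that if a volume
form is bounded after discarding a small fixed amount of mass, then three units
of time later the flow lies in a fixed compact subset of $\calH$. A family of
volume forms that converges in $L^1$ eventually satisfies this hypothesis, so
metric convergence implies smooth convergence at once. Together with classical
theorems of Futaki, Bando--Mabuchi and Ding--Tian, the estimate also gives the
converse, for every initial metric and every automorphism group. All metrics
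and potentials in this proof are smooth.

Let $(M,J,\omega)$ be a closed connected K\"ahler manifold of complex dimension
$n$ and volume $V=\int_M\omega^n/n!$. Write $\omega_\vp=\omega+\ddb\vp$ and
\[
\calH_\omega=\{\vp\in C^\infty(M):\omega_\vp>0\},\qquad
\calH=\{\omega_\vp:\vp\in\calH_\omega\}.
\]
We regard $\calH$ as a subset of the space $\calM$ of Riemannian metrics on $M$.
The Ebin metric on $\calM$ and the Calabi metric on $\calH$ are
\[
\gE(k,k)|_g=\int_M\tr(g^{-1}kg^{-1}k)\,dV_g,\qquad
\gC(\ddb\nu,\ddb\nu)|_\eta=\int_M(\Delta_\eta\nu)^2\,dV_\eta,
\]
where $\Delta_\eta=\tr_\eta\ddb$ and $dV_\eta=\eta^n/n!$. Their distance
functions are $\dE$ and $\dC$. For $\eta\in\calH$ put
\[
F_\eta=\eta^n/\omega^n,\qquad m_\eta=dV_\eta/V,\qquad m=m_\omega .
\]
We use the Calabi--Yau Theorem \cite{Y} in the following form: every smooth
$F>0$ with $\int_MF\,m=1$ equals $F_\eta$ for exactly one $\eta\in\calH$. By the
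implicit function theorem, $\eta$ depends smoothly on $F$.

The article is arranged as follows. In \S\ref{DistSec} and \S\ref{ComplSec} we
recover the equivalence of $\dC$ and $\dE$ and the description of the completion
\cite[Theorems 4.5 and 5.6]{CR}. These two sections condense the arguments of
\cite{Ca,CR}, apart from Remark \ref{SegmentRem}, which shows that the
equivalence itself can be proved without the Calabi--Yau Theorem. The stability
theorem (Theorem \ref{MainThm}) is stated and proved in \S\ref{FlowSec}. The
direction due to Clarke and Rubinstein occupies
\S\S\ref{SmoothSub}--\ref{MetricSub}, and the direction that they quote occupies
\S\ref{KESub}. In \S\ref{RemSec} we discuss the sources of the method and one
further consequence.

\section{The Calabi and Ebin distances}\label{DistSec}

A tangent vector to $\calH$ at $\eta$ is an exact real $(1,1)$-form $\beta$. Let
$a_1,\dots,a_n$ be its eigenvalues with respect to $\eta$. The associated
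symmetric tensor has the same eigenvalues, each repeated twice. For $n\ge2$,
Stokes' theorem gives $\int_M\beta^2\wedge\eta^{n-2}=0$, that is,
$\int_M\sum_{i<j}a_ia_j\,dV_\eta=0$. So in every dimension
\begin{equation}\label{InducedEq}
\gC(\beta,\beta)=\int_M\Big(\sum_ia_i\Big)^2dV_\eta
=\int_M\sum_ia_i^2\,dV_\eta=\tfrac12\,\gE(\beta,\beta).
\end{equation}

Define $S:\calM\to L^2(M,dV_\omega)$ by $S(g)=2\sqrt{dV_g/dV_\omega}$. Along any
path in $\calM$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{SpeedEq}
\|\dot S\|^2=\frac14\int_M\big(\tr g^{-1}\dot g\big)^2dV_g
\le\frac n2\,\gE(\dot g,\dot g).
\end{equation}
Hence
\begin{equation}\label{ChordEq}
\|S(g_0)-S(g_1)\|\le\sqrt{n/2}\;\dE(g_0,g_1).
\end{equation}

\begin{theo}[{\cite[Theorem 4.5]{CR}}]\label{EquivThm}
For any two distinct points of $\calH$,
\[
\frac1{\sqrt2}\,\dE\le\dC<\frac{\pi\sqrt n}4\,\dE .
\]
\end{theo}

\begin{proof}
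The first inequality follows from \eqref{InducedEq}. On $\calH$, the middle term
of \eqref{SpeedEq} equals $\gC(\dot g,\dot g)$. By the Calabi--Yau Theorem, $S$ is
therefore a length-preserving bijection from $\calH$ onto the set of smooth
positive functions on the sphere of radius $2\sqrt V$. Two distinct such
functions make an angle $\theta\in(0,\pi/2)$, and the shorter great circle arc
between them consists of smooth positive functions. Thus $\dC=2\sqrt V\theta$,
while the chord has length $4\sqrt V\sin(\theta/2)$. Since $x/\sin x$ increases
on $(0,\pi/4]$,
\begin{equation}\label{ArcEq}
\|S(g_0)-S(g_1)\|\le\dC(g_0,g_1)<\frac\pi{2\sqrt2}\,\|S(g_0)-S(g_1)\|.
\end{equation}
Now apply \eqref{ChordEq}.
\end{proof}

\begin{remark}\label{SegmentRem}
The Calabi--Yau Theorem is needed only for the value of the constant. Write two
given metrics as $\eta\pm\beta$, with $\eta\in\calH$ their midpoint. Then
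$|a_i|<1$. Put $I=\int_M\sum_ia_i^2\,dV_\eta$. By \eqref{InducedEq}, the segment
$\eta+\tau\beta$, $|\tau|<1$, has squared $\gC$-speed
\[
\int_M\sum_i\frac{a_i^2}{1+\tau a_i}\prod_{j\ne i}(1+\tau a_j)\,dV_\eta
\le\frac{2^{n-1}I}{1-|\tau|},
\]
so its length is at most $4\sqrt{2^{n-1}I}$. All three metrics have volume $V$,
whence
\[
\|S(\eta+\beta)-S(\eta-\beta)\|^2
=8\int_M\Big(1-\prod_i\sqrt{1-a_i^2}\Big)dV_\eta
\ge4\int_M\max_ia_i^2\,dV_\eta\ge\frac{4I}n .
\]
With \eqref{ChordEq} this gives $\dC\le n2^{n/2}\dE$.
\end{remark}

\section{The metric completion}\label{ComplSec}

Let $\calE(M,\omega)$ be the class of $\omega$-plurisubharmonic functions whose
non-pluripolar Monge--Amp\`ere measure has full mass $\int_M\omega^n$. By
Guedj--Zeriahi \cite{GZ1} and Dinew \cite{Di}, the map $\vp\mapsto\omega_\vp^n$
is a bijection from $\calE(M,\omega)/\mathbb R$ onto the positive measures of
this mass that vanish on pluripolar sets. We need this only to name the points
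of the completion by potentials. It plays no role in \S\ref{FlowSec}.

\begin{theo}[{\cite[Corollary 5.5, Theorem 5.6]{CR}}]\label{ComplThm}
A sequence $\eta_j$ in $\calH$ is $\dC$-Cauchy if and only if $F_{\eta_j}$
converges in $L^1(m)$. Moreover,
\[
\overline{(\calH,\dC)}\cong\Big\{F\in L^1(m):F\ge0,\ \int_MF\,m=1\Big\}
\cong\{\vp\in\calE(M,\omega):\omega_\vp^n\ll\omega^n\}/\mathbb R,
\]
and the last set is a proper subset of $\calE(M,\omega)/\mathbb R$.
\end{theo}

\begin{proof}
Probability densities $F,G$ with respect to $m$ satisfy
\[
\|\sqrt F-\sqrt G\|_{L^2}^2\le\|F-G\|_{L^1}\le2\|\sqrt F-\sqrt G\|_{L^2}.
\]
Since $S(\eta)=2\sqrt{F_\eta}$, the first assertion follows from \eqref{ArcEq}.
Smooth positive densities are dense, which gives the first identification.
Pluripolar sets have measure zero, which gives the second. Finally, the area
measure of a small coordinate sphere is singular with respect to $m$. It
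vanishes on pluripolar sets \cite{BT}, being a multiple of the Monge--Amp\`ere
measure of the locally bounded function $\max(\log|z|,\log r)$. After
normalization it therefore comes from an element of $\calE(M,\omega)$ outside the
completion.
\end{proof}

\section{Ricci flow and Calabi--Ricci stability}\label{FlowSec}

From now on $M$ is Fano and $[\omega]=[\Ric\omega]$. A \emph{Ricci flow} is a
solution of
\begin{equation}\label{FlowEq}
\dot\omega_t=\omega_t-\Ric\omega_t,\qquad\omega_0\in\calH .
\end{equation}
It exists for all $t\ge0$ and stays in $\calH$ \cite{Cao}. By standard parabolic
theory, each $\omega_t$ depends continuously on $\omega_0$ in the $C^\infty$
topology. We abbreviate $F_t=F_{\omega_t}$ and $\Delta=\Delta_{\omega_t}$, and
write $s_t=\tr_{\omega_t}\Ric\omega_t$. Following \cite{CR}, $(M,J)$ is called
\emph{CR-stable} if every Ricci flow converges in $\overline{(\calH,\dC)}$.

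\begin{theo}\label{MainThm}
For any Ricci flow on a Fano manifold, the following are equivalent.
\begin{enumerate}
\item[(i)] $(M,J)$ admits a K\"ahler--Einstein metric.
\item[(ii)] The flow has finite $\dC$-length, that is,
$\int_0^\infty\|s_t-n\|_{L^2(M,\omega_t)}\,dt<\infty$.
\item[(iii)] The flow converges in $\overline{(\calH,\dC)}$, that is, $F_t$
converges in $L^1$.
\item[(iv)] The flow converges to a K\"ahler--Einstein metric, exponentially
fast in every $C^k$ norm.
\end{enumerate}
In particular, $(M,J)$ is CR-stable if and only if it is K\"ahler--Einstein, and
otherwise every Ricci flow diverges in $\overline{(\calH,\dC)}$.
\end{theo}

\subsection{A smoothing estimate}\label{SmoothSub}

We recall four standard facts. All constants may depend on $(M,J,\omega)$.

\begin{enumerate}
\item[(A)] (Yau's $C^0$ estimate \cite{Y}; see \cite{Bl} for this form.) The
oscillation of $\vp\in\calH_\omega$ is bounded in terms of
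$\|F_{\omega_\vp}\|_{L^{n+1}(m)}$.
\item[(B)] (Positivity of the $\alpha$-invariant \cite{T}.) There are
$\alpha\in(0,1]$ and $A>0$ such that $\int_Me^{-\alpha u}\,m\le A$ for all
$u\in\calH_\omega$ with $\sup u=0$. In particular $\int_M(1-u)\,m\le A/\alpha$.
\item[(C)] (Parabolic Schwarz lemma \cite{ST1}.) There is $B\ge0$ such that,
along any Ricci flow, $\tau=\tr_{\omega_t}\omega$ satisfies
$(\partial_t-\Delta)\log\tau\le B\tau$.
\item[(D)] (Interior estimates \cite[Corollary 1.2]{ShW}, after rescaling.) If a
Ricci flow satisfies $N^{-1}\omega\le\omega_t\le N\omega$ for $1\le t\le2$, then
$\|\omega_2\|_{C^k(M,\omega)}\le C(k,N)$ for every $k$.
\end{enumerate}

The following lemma takes the place of the multiplier ideal sheaves and Lelong
numbers in the earlier proofs.

\begin{lem}\label{IntLem}
Let $0<\delta<1$ and $K>0$. If $\vp\in\calH_\omega$ has $\sup\vp=0$ and
$F=F_{\omega_\vp}$ satisfies $\int_M(F-K)_+\,m<\delta^n/2$, then
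\[
\int_Me^{-\alpha\vp/\delta}\,m\le C(K,\delta).
\]
\end{lem}

\begin{proof}
Choose a smooth function $G>(F-K)_+$ with $\int_MG\,m<\delta^n/2$, and put
$b=\alpha\delta^n/(2A)$. By (B), the positive function $G+b(1-\vp)$ has integral
at most $\delta^n$. The Calabi--Yau Theorem thus provides $u\in\calH_\omega$ with
$\sup u=0$ and
\[
\delta^nF_{\omega_u}\ge G+b(1-\vp).
\]
Let $x$ be a minimum point of $\vp-\delta u$. At $x$ we have
$\omega_\vp\ge(1-\delta)\omega+\delta\omega_u\ge\delta\omega_u$, so
\[
G+K\ge F\ge\delta^nF_{\omega_u}\ge G+b(1-\vp).
\]
Hence $\vp(x)\ge-K/b$. As $u(x)\le0$, it follows that $\vp\ge\delta u-K/b$ on all
of $M$. Apply (B) to $u$.
\end{proof}

Fix $\delta=\alpha/(2n+2)$ and $\eps=\delta^n/2$.

\begin{prop}\label{SmoothProp}
For every $K>0$ there is a set $\calC_K\subset\calH$, compact in the $C^\infty$
topology, such that every Ricci flow with $\int_M(F_0-K)_+\,m<\eps$ has
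$\omega_3\in\calC_K$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $K$ and $(M,J,\omega)$. Let
$\Ric\omega-\omega=\ddb h_\omega$. We can write $\omega_t=\omega_{\vp_t}$, where
\begin{equation}\label{ScalarEq}
\dot\vp=\log F_t+\vp-h_\omega,\qquad\sup\vp_0=0 .
\end{equation}
The maximum principle gives
\begin{equation}\label{CzeroEq}
e^t\inf\vp_0-C\le\vp_t\le C,\qquad0\le t\le2 .
\end{equation}
Since $(\partial_t-\Delta)\dot\vp=\dot\vp$, the function
$Q=(1-e^{-t})\dot\vp-\vp+\vp_0-nt$ satisfies
\[
(\partial_t-\Delta)Q=-\tr_{\omega_t}\omega_0<0,\qquad Q|_{t=0}=0 .
\]
So $Q\le0$, which reads
$(1-e^{-t})(\log F_t-h_\omega)\le e^{-t}\vp_t-\vp_0+nt$. Using \eqref{CzeroEq},
$\vp_0\le0$ and $1-e^{-1}>1/2$, we get
\begin{equation}\label{VolEq}
F_t\le Ce^{-2\vp_0},\qquad1\le t\le2 .
\end{equation}
The hypothesis on $F_0$ has not been used so far. By Lemma \ref{IntLem} it bounds
$\int_Me^{-(2n+2)\vp_0}\,m$. Hence $F_1$ is bounded in $L^{n+1}$, and by (A) the
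oscillation of $\vp_1$ is bounded.

Now restart the flow at time $1$, and normalize the potential again as in
\eqref{ScalarEq}. In the new time variable we must control $\omega_2$. The
initial potential is now bounded, so \eqref{CzeroEq} and \eqref{VolEq} give
$|\vp_t|\le C$ on $[0,2]$ and $F_t\le C$ on $[1,2]$. Let $\tau$ be as in (C), and
let $a=2B+1$. We have $\Delta\vp=n-\tau$, and $-\dot\vp\le n\log\tau+C$ by
\eqref{ScalarEq} and the arithmetic--geometric mean inequality. Therefore, on
$M\times[0,2]$,
\[
(\partial_t-\Delta)(t\log\tau-a\vp)\le(1+an)\log\tau-\tau+C .
\]
At a maximum point of $t\log\tau-a\vp$, either $t=0$ or this inequality forces
$\tau\le C$. In both cases the maximum is bounded, so $\tau\le C$ on $[1,2]$.
Together with $F_t\le C$, this gives $C^{-1}\omega\le\omega_t\le C\omega$ on
$[1,2]$. The proposition follows from (D) and the Arzel\`a--Ascoli theorem.
\end{proof}

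\subsection{From metric convergence to smooth convergence}\label{MetricSub}

\begin{prop}\label{MetricProp}
If $F_t$ converges in $L^1$, then $\omega_t$ converges smoothly to a
K\"ahler--Einstein metric.
\end{prop}

\begin{proof}
Let $F_\infty$ be the limit, and choose $K$ with $\int_M(F_\infty-K)_+\,m<\eps$.
The same inequality holds for $F_t$ when $t$ is large. By Proposition
\ref{SmoothProp}, the flow eventually stays in $\calC_K$. All its limit points
have density $F_\infty$, so they coincide, by uniqueness in the Calabi--Yau
Theorem. Thus $\omega_t\to\omega_\infty\in\calH$ smoothly. Integrating
\eqref{FlowEq} over $[t,t+1]$ and letting $t\to\infty$ gives
$\Ric\omega_\infty=\omega_\infty$.
\end{proof}

\subsection{The flow on a K\"ahler--Einstein manifold}\label{KESub}

For $\eta\in\calH$ define $h_\eta$, $\mu_\eta$ and $H(\eta)$ by
\[
\Ric\eta-\eta=\ddb h_\eta,\qquad\mu_\eta=e^{h_\eta}m_\eta,\qquad
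\int_M\mu_\eta=1,\qquad H(\eta)=\int_Mh_\eta\,\mu_\eta .
\]
The function $H$ is invariant under automorphisms of $(M,J)$. It is the entropy
of $\mu_\eta$ relative to $m_\eta$, so Pinsker's inequality gives
\begin{equation}\label{PinskerEq}
\|\mu_\eta-m_\eta\|_1\le\sqrt{2H(\eta)},
\end{equation}
where $\|\cdot\|_1$ is the integral of the absolute value. In particular
$H\ge0$, with equality exactly at K\"ahler--Einstein metrics. The Ding functional
$D:\calH\to\mathbb R$ is determined, up to a constant, by its variation
$\dot D=\int_M\dot\vp\,(\mu_{\omega_\vp}-m_{\omega_\vp})$. Let
\[
Lf=-\Delta_\eta f-X_f(h_\eta),\qquad X_f=g^{i\bar\jmath}f_{\bar\jmath}\,\partial_i,
\]
where $g$ is the metric of $\eta$. This is the operator
$\bar\partial^*\bar\partial$ on complex functions in $L^2(\mu_\eta)$. We use two
more classical facts.

\begin{enumerate}
\item[(E)] (Futaki \cite{F1}, \cite[\S2.4]{F2}.) The nonzero eigenvalues of $L$
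are at least $1$, and $f\mapsto X_f$ is an isomorphism from $\ker(L-1)$ onto the
space of holomorphic vector fields. If a K\"ahler--Einstein metric exists, then
$\int_MX(h_\eta)\,m_\eta=0$ for all holomorphic $X$ and all $\eta\in\calH$.
\item[(F)] (Bando--Mabuchi \cite{BM}, Ding--Tian \cite{DT}; see also \cite{Be}.)
If $\calH$ contains a K\"ahler--Einstein metric, then $D$ is bounded below, and
any two such metrics differ by an automorphism.
\end{enumerate}

Along a Ricci flow write $h,\mu,m_t$ for $h_{\omega_t},\mu_{\omega_t},
m_{\omega_t}$, and let $\langle\,,\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$.
Then $\dot\vp=-h$ up to a function of time, and $\mu$ is proportional to
$e^{-\vp}\mu_\omega$. Hence
\[
\dot m_t=-(\Delta h)\,m_t,\qquad\dot\mu=(h-H)\mu,\qquad\dot h=\Delta h+h-H .
\]
Integration by parts, (E) and Jensen's inequality now give the known formulas
\cite{Pa,He,Do}
\begin{equation}\label{MonoEq}
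\dot H=-\big\langle(L-1)(h-H),h-H\big\rangle\le0,\qquad
\dot D=-H+\int_Mh\,m_t\le-H .
\end{equation}
Consequently
\begin{equation}\label{DecayEq}
t\,H(\omega_t)\le D(\omega_0)-D(\omega_t).
\end{equation}
Moreover, the volume form moves slowly when $H$ is small. Indeed, with
$h_-=\max(-h,0)$ we have $h_-e^h\le(1-e^h)_+$, so
\[
\|\dot\mu\|_1\le H+\int_M|h|\,\mu=2H+2\int_Mh_-\,\mu\le2H+\|\mu-m_t\|_1 .
\]
By \eqref{PinskerEq} and the monotonicity of $H$,
\begin{equation}\label{SlowEq}
\|m_{\omega_3}-m_{\omega_0}\|_1\le6H(\omega_0)+5\sqrt{2H(\omega_0)} .
\end{equation}

For the next two lemmas, assume that a K\"ahler--Einstein metric exists, and
take it as the reference metric $\omega$.

\begin{lem}\label{TrapLem}
Along any Ricci flow, $H(\omega_t)\to0$, and for all large $t$ there is an
automorphism $\sigma_t$ with $\sigma_t^*\omega_t\in\calC_1$.
\end{lem}

\begin{proof}
Let $\rho(\eta)=\inf_\sigma\|\sigma^*m_\eta-m\|_1$, the infimum over all
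automorphisms. This function is invariant under automorphisms, is $1$-Lipschitz
in $m_\eta$, and vanishes at K\"ahler--Einstein metrics by (F). If
$\rho(\eta)<\eps$, then Proposition \ref{SmoothProp} applies, with $K=1$, to the
flow starting at some $\sigma^*\eta$.

We claim that $H$ has a positive lower bound $H_0$ on the set $\{\rho=\eps/2\}$.
Otherwise there are $\eta_j$ in this set with $H(\eta_j)\to0$. Let $\eta_j'$ be
the result of flowing $\eta_j$ for time $3$. After applying automorphisms we may
assume $\eta_j'\in\calC_1$. Since $H(\eta_j')\le H(\eta_j)$, a subsequence of
$\eta_j'$ converges to a K\"ahler--Einstein metric, and along it
$\rho(\eta_j')\to0$. By \eqref{SlowEq} also $\rho(\eta_j)\to0$, a contradiction.

For $r\in[0,1]$, let $\omega_t^r$ be the flow starting at
$(1-r)\omega+r\omega_0$. By \eqref{DecayEq} and (F), $H(\omega_t^r)\le C/t$ with
$C$ independent of $r$. Fix $t>C/H_0$. The continuous function
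$r\mapsto\rho(\omega_t^r)$ vanishes at $r=0$ and never equals $\eps/2$. Hence
$\rho(\omega_t)<\eps/2$, and $\omega_{t+3}$ lies in $\calC_1$ up to an
automorphism.
\end{proof}

\begin{lem}\label{ExpLem}
Along any Ricci flow, $\|h\|_{C^k(M,\omega_t)}$ decays exponentially for every
$k$.
\end{lem}

\begin{proof}
By (E), the multiplicity of the eigenvalue $1$ of $L$ does not depend on the
metric. The next eigenvalue is thus a continuous function on $\calH$, by the
min-max principle, and it is invariant under automorphisms. By Lemma
\ref{TrapLem} it is at least $1+\lambda$ for large $t$, with $\lambda>0$ fixed.
The same lemma shows that $h$ is bounded in every $C^k(M,\omega_t)$, and that
$\sup|h|\to0$, because $h_\eta=0$ wherever $H$ vanishes on the compact set
$\calC_1$.

Let $\Pi$ be the orthogonal projection onto $\ker L\oplus\ker(L-1)$. If $Lf=f$,
then $\int_Mf\,\mu=0$, and by (E)
\[
\int_Mfe^{-h}\,\mu=\int_MLf\;m_t=-\int_MX_f(h)\,m_t=0 .
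\]
Also $\int_M(1-e^{-h})\,\mu=0$. Thus $\Pi(1-e^{-h})=0$, and the function
$w=h+e^{-h}-1$ satisfies $\Pi w=\Pi h$ and $\int_Mw\,\mu=H$. Once $|h|\le1/2$ we
have $h^2/3\le w\le h^2$. Then $\|w\|\le\|h\|/2$ and $H\le\|h\|^2\le3H$, so
\eqref{MonoEq} gives
\[
\dot H\le-\lambda\|h-\Pi h\|^2\le-\lambda\big(\|h\|^2-\|w\|^2\big)
\le-\tfrac34\lambda H .
\]
Hence $H$ and $\|h\|$ decay exponentially. Interpolating between $\|h\|$ and the
bounds on higher derivatives proves the lemma. The interpolation constants are
uniform, again by Lemma \ref{TrapLem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The $\gC$-speed of the flow is the $L^2(M,\omega_t)$ norm of $\Delta h=s_t-n$, so
(i) implies (ii) by Lemma \ref{ExpLem}. A path of finite length converges in the
completion, so (ii) implies (iii). Assume (iii). By Proposition
\ref{MetricProp}, $\omega_t$ converges smoothly to a K\"ahler--Einstein metric.
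In particular Lemma \ref{ExpLem} applies, and the norms $C^k(M,\omega_t)$ are
uniformly equivalent to fixed ones. Integrating $\dot\omega_t=-\ddb h$ from $t$
to $\infty$ gives (iv). Finally, (iv) contains (i).
\end{proof}

\section{Concluding remarks}\label{RemSec}

\subsection{Sources of the method}
Comparison with the solution of an auxiliary Monge--Amp\`ere equation, as in
Lemma \ref{IntLem}, is a technique of Chen--Cheng \cite{CC} and
Guo--Phong--Tong \cite{GPT}; related comparisons appear in Guedj--Lu \cite{GL}.
The passage from exponential integrability to smooth bounds in Proposition
\ref{SmoothProp} follows Song--Tian \cite{ST2} and Guedj--Zeriahi \cite{GZ2}.
In particular, $Q$ is the normalized form of the test function in
\cite[Proposition 3.1]{GZ2}, and that article already suggests using smoothing to
study the flow on Fano manifolds for large times. Deforming the initial metric,
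as in Lemma \ref{TrapLem}, is an idea of Tian--Zhu \cite{TZ2}, who work with
Perelman's entropy instead of $H$. Exponential decay from a spectral gap and the
vanishing of the Futaki invariant is likewise a known mechanism
\cite{PS,PSSW,Zh}. The contribution here is to feed Lemma \ref{IntLem} into the
smoothing argument. This produces an estimate whose hypothesis is open in
Calabi's topology, and such an estimate suffices for both directions of Theorem
\ref{MainThm}.

\subsection{A weaker criterion}
Condition (iii) can be relaxed: it is enough that $\int_M(F_{t_j}-K)_+\,m<\eps$
for one $K$ and one sequence $t_j\to\infty$. Indeed, then
$\omega_{t_j+3}\in\calC_K$, where $D$ is bounded. By \eqref{DecayEq},
$H(\omega_{t_j+3})\to0$, so every limit point of this sequence is
K\"ahler--Einstein. Thus, if no such metric exists, every Ricci flow eventually
stays at $L^1$ distance at least $\eps$ from each given point of
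$\overline{(\calH,\dC)}$.

\end{document}
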